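\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the representation formula\\ for the symmetric Hofer-Zehnder capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Lu proved that the symmetrical Hofer-Zehnder capacity of a bounded convex domain, invariant under a linear anti-symplectic involution, is the least action of a generalized brake closed characteristic on its boundary. We give a short self-contained proof of this theorem. The main point is to extend the Hamiltonian with linear instead of quadratic growth. Fourier series and the theorems of Brouwer and Arzel\`a-Ascoli are then sufficient.
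\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Hofer and Zehnder \cite[Proposition~4]{HZ90} identified the capacity of a smooth convex domain with the least action of a closed characteristic on its boundary. Liu and Wang \cite{LW} adapted this capacity to manifolds with an anti-symplectic involution, and Jin and Lu \cite[Theorem~1.3]{JL} obtained the corresponding representation formula. In this paper we prove the theorem of Jin and Lu, in its full generality, by elementary means.

\vspace*{4pt}\noindent{\bf Notation.}
On $\R^{2n}$ we write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, and put
$$
J_0(q,p)=(-p,q),\quad \omega_0(u,v)=\langle J_0u,v\rangle,\quad \tau_0(q,p)=(q,-p),\quad L_0={\rm Fix}(\tau_0).
$$
We set $S^1=\R/\Z$ and denote the norm of $L^2(S^1,\R^{2n})$ by $\|\cdot\|$. Integrals without limits are taken over $S^1$.

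\subsection{Symmetrical Hofer-Zehnder capacity}

Throughout, $\tau$ is a linear anti-symplectic involution of $(\R^{2n},\omega_0)$, and $D\subset\R^{2n}$ is a $\tau$-invariant bounded convex domain. A continuous map $x:\R/T\Z\to\R^{2n}$, $T>0$, is a {\bf brake loop} if $x(-t)=\tau x(t)$ for all $t$. If $x$ is absolutely continuous, its {\bf action} is
$$
A(x)=\frac12\int_0^T\langle -J_0\dot x,x\rangle\,dt .
$$

Let $\mathcal H(D,\tau)$ consist of the smooth $\tau$-invariant functions $H:D\to[0,\infty)$ which vanish near some point of $D\cap{\rm Fix}(\tau)$ and are equal to $m(H):=\max H$ outside a compact subset of $D$. A {\bf brake orbit} of $H$ is a brake loop solving $\dot x=J_0\nabla H(x)$. One calls $H$ {\bf admissible} if all its brake orbits with period $T\in(0,1]$ are constant. The {\bf symmetrical Hofer-Zehnder capacity} is
$$
c_{\rm HZ,\tau}(D,\omega_0)=\sup\{m(H)\mid H\in\mathcal H(D,\tau)\text{ is admissible}\}.
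$$

For $z\in\partial D$ let $N(z)=\{v\mid\langle v,u-z\rangle\le0\ \forall u\in D\}$ be the normal cone. A {\bf generalized $\tau$-brake closed characteristic} (generalized $\tau$-BCC) is a nonconstant absolutely continuous brake loop $x$ in $\partial D$ with $-J_0\dot x\in N(x)$ a.e. When $\partial D$ is $C^{1}$, a {\bf $\tau$-BCC} is a brake loop which is a $C^1$ embedding into $\partial D$ and is tangent to the characteristic line bundle $\ker(\omega_0|_{T\partial D})$.

\begin{theorem}[{\cite[Theorem~1.3]{JL}}]\label{th:main}
The boundary $\partial D$ carries a generalized $\tau$-BCC $x^\ast$ with
\begin{equation}\label{e:main1}
c_{\rm HZ,\tau}(D,\omega_0)=A(x^\ast)=\min\{A(x)>0\mid x\text{ is a generalized $\tau$-BCC on }\partial D\}.
\end{equation}
When $\partial D$ is $C^{1,1}$, one can take $x^\ast$ to be a $\tau$-BCC, and
\begin{equation}\label{e:main2}
c_{\rm HZ,\tau}(D,\omega_0)=A(x^\ast)=\min\{A(x)>0\mid x\text{ is a $\tau$-BCC on }\partial D\}.
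\end{equation}
\end{theorem}

We obtain (\ref{e:main1}) from the next two results. Neither involves a minimization problem, and the existence of a minimizer is a consequence of the two together.

\begin{theorem}\label{th:upper}
Every generalized $\tau$-BCC $x$ on $\partial D$ satisfies $c_{\rm HZ,\tau}(D,\omega_0)\le A(x)$.
\end{theorem}

\begin{theorem}\label{th:lower}
Some generalized $\tau$-BCC $x^\ast$ on $\partial D$ satisfies $0<A(x^\ast)\le c_{\rm HZ,\tau}(D,\omega_0)$.
\end{theorem}

\subsection{Relation to earlier work}

The proof in \cite[\S\S2, 4]{JL} follows the scheme of \cite{HZ90}, as do the proofs of the related formulas in \cite{JLgen,JLcoiso}. It first finds a minimizer by Clarke's dual principle \cite{Cl} and a nonsmooth multiplier rule. Next, for smooth strictly convex $D$, it extends $H$ to $\R^{2n}$ with quadratic growth and applies a minimax argument in the Sobolev space $H^{1/2}$, using the Leray-Schauder degree. To get the Palais-Smale condition, the slope at infinity is chosen outside the action spectrum, and this uses the theorem that the spectrum has empty interior. General domains are then reached by continuity of the capacity.

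Our simplification rests on the following observation. Let $y$ be a suitably parametrized generalized $\tau$-BCC with action $a$, and let $j$ be the Minkowski functional of $D$. If a Hamiltonian $K$ satisfies the \emph{linear} bound $K\ge4a(j-1)$, then
$$
A(x)-\int K(x)\,dt\le A(x-2y)
$$
for all loops $x$. This inequality is enough for linking, so we may extend $H$ with bounded gradient. Approximate solutions of Hamilton's equation are then automatically equicontinuous. No nonresonance condition is needed, and the linking can be done in spaces of trigonometric polynomials. Thus the dual principle, the theorem on the action spectrum, the analysis in $H^{1/2}$ and the Leray-Schauder degree all drop out. Nonsmooth domains are treated directly.

\begin{remark}\label{rem:credit}
{\rm The linear extension and its use through the inequality above are, as far as we know, new. The following ideas are borrowed, although we prove everything we use.
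The linking sets, the choice of a characteristic as their distinguished direction, the radial test Hamiltonians, and the exclusion of exterior orbits by the sign of the action come from \cite{HZ90}, and from \cite{JL} in the symmetric setting.
Our expansion of $A(x-2y)$ is akin to Sikorav's discriminant argument \cite{Sik}; see \cite[\S5.1]{JL}.
Linking in Fourier truncations goes back to Rabinowitz \cite{Ra}.
Compactness from a bounded gradient and a coercive potential is the mechanism of Ahmad, Lazer and Paul \cite{ALP}.
Producing characteristics from finiteness of a capacity is classical \cite[Chapter~4]{HZ94}; see \cite{Ma} for a general treatment of the passage to nonsmooth hypersurfaces.}
\end{remark}

\noindent{\bf Organization of the paper.}\\
$\bullet$ Section~\ref{sec:pre} fixes coordinates and proves two elementary lemmas.\\
$\bullet$ Section~\ref{sec:upper} proves Theorem~\ref{th:upper}.\\
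$\bullet$ Section~\ref{sec:lower} proves Theorem~\ref{th:lower} and deduces Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:pre}

All the notions above are preserved by affine symplectic changes of coordinates. (The condition $-J_0\dot x\in N(x)$ says that $\omega_0(u-x,\dot x)\le0$ for all $u\in D$.) The two eigenspaces of $\tau$ are complementary and isotropic. A basis of ${\rm Fix}(\tau)$ and the $\omega_0$-dual basis of the other eigenspace therefore form a symplectic basis, in which $\tau$ becomes $\tau_0$. Moreover $D$ contains the fixed point $(z+\tau z)/2$ for each $z\in D$. Hence we assume from now on that
$$
\tau=\tau_0\quad\text{and}\quad 0\in D,
$$
and we are free to place the origin at any point of $D\cap L_0$. Note that $\tau_0$ is orthogonal and $\tau_0J_0=-J_0\tau_0$.

The Minkowski functional $j(z)=\inf\{r>0\mid z\in rD\}$ is sublinear and $\tau_0$-invariant, and $\partial D=\{j=1\}$. Fix $\kappa>0$ with
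$$
|z|/\kappa\le j(z)\le\kappa|z|\quad\forall z\in\R^{2n}.
$$
Then $j$ is Lipschitz. The polar body $D^\circ=\{v\mid\langle v,w\rangle\le j(w)\ \forall w\}$ is closed and convex, and lies in the ball of radius $\kappa$. By homogeneity, for $z\in\partial D$ we have
\begin{equation}\label{e:normal}
v\in N(z)\iff \langle v,z\rangle\ge0\ \text{ and }\ v\in\langle v,z\rangle D^\circ .
\end{equation}

\begin{lemma}\label{lem:gauge}
For each $\varepsilon>0$ there is a $\tau_0$-invariant sublinear function $g$, smooth on $\R^{2n}\setminus\{0\}$, with $j\le g\le(1+\varepsilon)j$. It satisfies
\begin{equation}\label{e:euler}
\langle\nabla g(z),z\rangle=g(z)\quad\text{and}\quad\nabla g(z)\in(1+\varepsilon)D^\circ\qquad\forall z\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/(1+\varepsilon)$. Convolving $j$ with a radial mollifier of small support gives a smooth convex $\tau_0$-invariant function $p$ with $j\le p\le j+\eta$; the first inequality is Jensen's. Let $g$ be the Minkowski functional of $\{p<1\}$. Since $(1-\eta)D\subset\{p<1\}\subset D$, it has the required bounds. On $\{p=1\}$ we have $\langle\nabla p(z),z\rangle\ge1-p(0)>0$, so the implicit function theorem applied to $p(z/g(z))=1$ shows that $g$ is smooth away from $0$. Finally, (\ref{e:euler}) follows from Euler's identity and the inequality $\langle\nabla g(z),w\rangle\le g(w)$.
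\end{proof}

We call a Lipschitz brake loop $y:S^1\to\partial D$ {\bf normalized} if
\begin{equation}\label{e:normalized}
a:=A(y)>0\quad\text{and}\quad -J_0\dot y\in2aD^\circ\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{lem:normalized}
\begin{enumerate}
\item[\bf (i)] A normalized loop $y$ is a generalized $\tau_0$-BCC, and $\langle-J_0\dot y,y\rangle=2A(y)$ a.e.
\item[\bf (ii)] For every generalized $\tau_0$-BCC $x$ there is a normalized loop $y$ with $A(y)=A(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{e:normalized}) we have $\langle-J_0\dot y,y\rangle\le2a\,j(y)=2a$ a.e. The left side has integral $2a$, so equality holds a.e. Now apply (\ref{e:normal}).

(ii) We parametrize $x:\R/T\Z\to\partial D$ by its action. The function $\lambda=\langle-J_0\dot x,x\rangle$ is even and $T$-periodic. By (\ref{e:normal}), $\lambda\ge0$ and $-J_0\dot x\in\lambda D^\circ$ a.e. As $x$ is nonconstant, $a:=A(x)=\frac12\int_0^T\lambda\,dt>0$. The function $\sigma(t)=\frac1{2a}\int_0^t\lambda(s)\,ds$ is continuous, nondecreasing and odd, and $\sigma(t+T)=\sigma(t)+1$. Integration gives
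\begin{equation}\label{e:increment}
-J_0\big(x(t)-x(s)\big)\in2a\big(\sigma(t)-\sigma(s)\big)D^\circ\quad\text{for } s\le t.
\end{equation}
Since $D^\circ$ is bounded, the formula $y(\sigma(t))=x(t)$ defines a Lipschitz brake loop $y:S^1\to\partial D$. By (\ref{e:increment}) the difference quotients of $-J_0y$ lie in $2aD^\circ$, hence so does $-J_0\dot y$. The action is a line integral, and is unchanged by a continuous monotone change of parameter. Thus $A(y)=a$.
\end{proof}

\section{Proof of Theorem~\ref{th:upper}}\label{sec:upper}

Let $a$ be the action of a generalized $\tau_0$-BCC on $\partial D$, and let $H\in\mathcal H(D,\tau_0)$ satisfy $m:=m(H)>a$. We must show that $H$ is not admissible. Place the origin at a point of $D\cap L_0$ near which $H$ vanishes. By Lemma~\ref{lem:normalized}(ii), $a>0$ and there is a normalized loop $y$ with $A(y)=a$.

\subsection{An extension with linear growth}

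\begin{lemma}\label{lem:extension}
$H$ has a smooth $\tau_0$-invariant extension $K:\R^{2n}\to[0,\infty)$ such that
\begin{enumerate}
\item[\bf (i)] $\ell:=\sup|\nabla K|<\infty$;
\item[\bf (ii)] $K\ge4a(j-1)$ on $\R^{2n}$;
\item[\bf (iii)] $\nabla K=0$ on $\partial D$, and $\langle\nabla K(z),z\rangle\le2K(z)$ for $z\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continue the parabola $ar^2$ by its tangent line at $r=2$:
$$
\theta(r)=ar^2\quad(0\le r\le2),\qquad\theta(r)=4a(r-1)\quad(r\ge2).
$$
For all $r\ge0$ we have $\theta(r)\ge4a(r-1)$, $0\le\theta'(r)\le4a$ and $r\theta'(r)\le2\theta(r)$. Choose $\varepsilon\in(0,1)$ with $\theta(1+\varepsilon)<m$. There is a smooth function $f$ on $[0,\infty)$ with
$$
f=m\ \text{ on }[0,1+\varepsilon],\qquad 0\le f'\le\theta',\qquad f\ge\theta .
$$
Indeed, on $[1+\varepsilon,\infty)$ let $f'$ agree with $\theta'$ except on two short intervals at $1+\varepsilon$ and at $2$. If these are short enough, then $\int_0^\infty(\theta'-f')\,dr\le m$, which gives $f\ge\theta$.

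Take $g$ from Lemma~\ref{lem:gauge} for this $\varepsilon$, extend $H$ by the constant $m$, and put
$$
K=H-m+f\circ g .
$$
On $\overline D$ we have $g\le1+\varepsilon$. So $K=H\ge0\ge4a(j-1)$ there, and $\nabla K=0$ on $\partial D$. Outside $D$ we have $K=f(g)\ge\theta(g)\ge4a(j-1)$. There (\ref{e:euler}) shows that $\nabla K=f'(g)\nabla g$ is bounded and that
$$
\langle\nabla K(z),z\rangle=gf'(g)\le g\theta'(g)\le2\theta(g)\le2K(z).
$$
This proves (i)--(iii).
\end{proof}

For Lipschitz loops $x:S^1\to\R^{2n}$ define
$$
\Phi(x)=A(x)-\int K(x)\,dt .
$$
Integration by parts, (\ref{e:normalized}) and Lemma~\ref{lem:extension}(ii) give the basic inequality
\begin{equation}\label{e:key}
\begin{aligned}
A(x-2y)&=A(x)-2\int\langle-J_0\dot y,x\rangle\,dt+4a\\
&\ge A(x)-4a\int\big(j(x)-1\big)\,dt\ \ge\ \Phi(x).
\end{aligned}
\end{equation}

\subsection{A brake orbit of the extension}

\begin{proposition}\label{prop:orbit}
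$K$ has a $1$-periodic brake orbit $x$ with $\Phi(x)>0$.
\end{proposition}

\begin{proof}
Expand loops as $x=\sum_{k\in\Z}e^{2\pi ktJ_0}\hat x_k$ with $\hat x_k\in\R^{2n}$. A continuous loop is a brake loop exactly when all $\hat x_k$ lie in $L_0$. Let $x^+$ and $P_Nx$ be the sums over $k>0$ and over $|k|\le N$, respectively. If $\dot x\in L^2$, then
\begin{equation}\label{e:fourier}
A(x)=\pi\sum_{k\in\Z}k|\hat x_k|^2\le A(x^+).
\end{equation}
Let $E_N$ be the finite-dimensional space of brake loops with $P_Nx=x$, equipped with the $L^2$ inner product. For $x\in E_N$ both $-J_0\dot x$ and $\nabla K(x)$ are brake loops. So the smooth function $\Phi|_{E_N}$ has gradient
$$
G_N(x)=-J_0\dot x-P_N\nabla K(x).
$$

\vspace*{4pt}\noindent{\bf Step 1.} {\it There is $\beta\in(0,a)$, independent of $N$, such that $\Phi\ge3\beta$ on}
$$
S_N=\{x\in E_N\mid x=x^+,\ A(x)=4\beta\}.
$$
Choose $\delta>0$ such that $K(z)=0$ for $|z|\le2\delta$. Then
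$$
K(u+v)\le(\ell/\delta)|v|^2\quad\text{for all }u,v\in\R^{2n}\text{ with }|u|\le\delta,
$$
because the left side vanishes if $|v|\le\delta$ and is always at most $\ell|v|$. Fix a positive integer $M\ge4\ell/(\pi\delta)$, and then $\beta\in(0,a)$ with $2M\sqrt\beta\le\delta$. For $x\in S_N$, (\ref{e:fourier}) gives $|\hat x_k|\le2\sqrt\beta$, so $|P_Mx(t)|\le\delta$ for all $t$. Hence
$$
\int K(x)\,dt\le\frac\ell\delta\|x-P_Mx\|^2\le\frac\ell\delta\cdot\frac{4\beta}{\pi M}\le\beta ,
$$
and $\Phi(x)\ge3\beta$.

\vspace*{4pt}\noindent{\bf Step 2.} {\it Construction of a cylinder $Q$ with $\Phi\le\beta$ on $\partial Q$.}
Put $e=2P_Ny^+\in E_N$. As $N\to\infty$ we have $A(e)\to4A(y^+)\ge4a$ and $A(e-2y^+)\to0$. Fix any $N$ so large that
$$
A(e)>4\beta\quad\text{and}\quad A(e-2y^+)\le\beta .
$$
Let $Z=\{z\in E_N\mid z^+=0\}$, and consider
$$
Q=\{z+se\mid z\in Z,\ \|z\|\le R,\ 0\le s\le1\},
$$
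with boundary $\partial Q$ taken in $Z\oplus\R e$. Let $x=z+se\in\partial Q$.
\begin{itemize}
\item If $s=0$, then $\Phi(x)\le A(z)\le0$.
\item If $s=1$, then $\Phi(x)\le A(x-2y)\le A(e-2y^+)\le\beta$ by (\ref{e:key}) and (\ref{e:fourier}).
\item If $\|z\|=R$, then $\|x\|\ge R$, and $\Phi(x)\le A(e)+4a-(4a/\kappa)\|x\|_{L^1}$ by Lemma~\ref{lem:extension}(ii). All norms on $E_N$ are equivalent, so we can fix $R=R(N)$ so large that this is negative.
\end{itemize}

\noindent{\bf Step 3.} {\it For each such $N$ there is $x_N\in E_N$ with $\Phi(x_N)\ge\beta$ and $\|G_N(x_N)\|\le1/N$.}
Suppose not. Take a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,3\beta/2]$ and $1$ on $[2\beta,\infty)$. The vector field $-\chi(\Phi)G_N/\|G_N\|^2$, understood as $0$ where $\Phi\le3\beta/2$, is then smooth and bounded on $E_N$. Its flow exists for all time, and along it $\frac{d}{dt}\Phi=-\chi(\Phi)$. The flow map $h$ at time $\max_Q|\Phi|$ therefore satisfies $\Phi\le2\beta$ on $h(Q)$. By Steps 1 and 2,
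\begin{equation}\label{e:miss}
h(Q)\cap S_N=\emptyset\quad\text{and}\quad h|_{\partial Q}={\rm id}.
\end{equation}
The continuous map
$$
\Pi:E_N\to Z\oplus\R e,\qquad\Pi(x)=x-x^++\sqrt{A(x^+)/A(e)}\;e,
$$
is the identity on $Q$. The point $b=\sqrt{4\beta/A(e)}\,e$ is interior to $Q$, and $\Pi^{-1}(b)=S_N$. By (\ref{e:miss}), the map $\Pi\circ h|_Q$ omits $b$ and fixes $\partial Q$ pointwise. Composing it with the radial projection from $b$ onto $\partial Q$ gives a retraction of the convex body $Q$ onto its boundary. This contradicts Brouwer's theorem.

\vspace*{4pt}\noindent{\bf Step 4.} {\it Passage to the limit.}
The formula for $G_N$ gives $\|\dot x_N\|\le\ell+1$, and thus
\begin{equation}\label{e:holder}
|x_N(t)-x_N(s)|\le(\ell+1)|t-s|^{1/2}.
\end{equation}
Since $\Phi(x_N)>0$, we also have
$$
4a\int\big(j(x_N)-1\big)\,dt\le\int K(x_N)\,dt\le A(x_N)=A\big(x_N-x_N(0)\big)\le(\ell+1)^2 .
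$$
So $(x_N)$ is bounded in $L^1$, and hence uniformly bounded by (\ref{e:holder}). By the Arzel\`a-Ascoli theorem a subsequence converges uniformly to a brake loop $x$. Along this subsequence,
$$
-J_0\dot x_N=P_N\nabla K(x_N)+G_N(x_N)\longrightarrow\nabla K(x)\quad\text{in }L^2 .
$$
Therefore $x$ is a $C^1$ solution of $\dot x=J_0\nabla K(x)$, and $\Phi(x)=\lim\Phi(x_N)\ge\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
The orbit $x$ of Proposition~\ref{prop:orbit} is nonconstant, since $\Phi\le0$ on constant loops. It cannot meet $\partial D$, which consists of equilibria. If it lay outside $D$, Lemma~\ref{lem:extension}(iii) would give
$$
\Phi(x)=\int\Big(\frac12\langle\nabla K(x),x\rangle-K(x)\Big)dt\le0 .
$$
So $x$ lies in $D$, where $K=H$. Thus $H$ is not admissible.
\end{proof}

\section{Proofs of Theorems~\ref{th:lower} and \ref{th:main}}\label{sec:lower}

\subsection{Proof of Theorem~\ref{th:lower}}

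Write $c=c_{\rm HZ,\tau_0}(D,\omega_0)$. An admissible function on $D$ extends by a constant to an admissible function on a ball $\{|z|<\rho\}\supset D$. For $v\in L_0$ with $|v|=\rho$, the circle $e^{2\pi tJ_0}v$ is a generalized $\tau_0$-BCC on the boundary of this ball. Hence $c\le\pi\rho^2<\infty$ by Theorem~\ref{th:upper}.

\vspace*{4pt}\noindent{\bf Step 1.} {\it Orbits near $\partial D$.}
For each integer $k\ge1$ let $g_k$ be given by Lemma~\ref{lem:gauge} with $\varepsilon=1/k$. Choose a smooth $f_k:\R\to\R$, whose derivative has compact support in $(0,1)$, such that
$$
f_k(0)=0,\qquad f_k(1)>c,\qquad0\le f_k'\le c+1/k .
$$
Since $g_k\ge j$, the function $f_k(g_k^2)$ belongs to $\mathcal H(D,\tau_0)$, and its maximum exceeds $c$. So it has a nonconstant brake orbit $\xi$ with period $T\in(0,1]$. Along $\xi$ the function $g_k$ has a constant value $r>0$. By homogeneity, $x_k(t)=\xi(Tt)/r$ is a $1$-periodic brake loop with
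\begin{equation}\label{e:approx}
g_k(x_k)=1,\qquad-J_0\dot x_k=2a_k\nabla g_k(x_k)\in2a_k(1+1/k)D^\circ,
\end{equation}
where $a_k=Tf_k'(r^2)\in(0,c+1/k]$. By (\ref{e:euler}) we have $A(x_k)=a_k$, $|\nabla g_k|\le2\kappa$ and $|\dot x_k|\le4\kappa a_k$. Since $x_k$ is closed, $\int\nabla g_k(x_k)\,dt=0$, and therefore
\begin{equation}\label{e:positive}
1=\int\langle\nabla g_k(x_k),x_k-x_k(0)\rangle\,dt\le8\kappa^2a_k .
\end{equation}

\noindent{\bf Step 2.} {\it Passage to the limit.}
The loops $x_k$ lie in $\overline D$ and are uniformly Lipschitz. Along a subsequence they converge uniformly to a Lipschitz brake loop $x^\ast$, and $a_k\to a$. By (\ref{e:positive}), $0<a\le c$. Integration by parts gives
$$
A(x_k)-A(x^\ast)=\frac12\int\langle-J_0(\dot x_k+\dot x^\ast),x_k-x^\ast\rangle\,dt\longrightarrow0,
$$
so $A(x^\ast)=a$. From (\ref{e:approx}) we get $j(x^\ast)=1$. Moreover the difference quotients of $-J_0x_k$ lie in the closed convex set $2a_k(1+1/k)D^\circ$, so those of $-J_0x^\ast$ lie in $2aD^\circ$. Thus $x^\ast$ is normalized, and Lemma~\ref{lem:normalized}(i) finishes the proof.
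\qed

\subsection{Completing the proof of Theorem~\ref{th:main}}

Let $x^\ast$ be the normalized loop just constructed. By Theorems~\ref{th:upper} and \ref{th:lower}, $0<A(x^\ast)\le c\le A(x)$ for every generalized $\tau_0$-BCC $x$, including $x=x^\ast$. This is (\ref{e:main1}).

Now let $\partial D$ be of class $C^{1,1}$, so that its outer unit normal $\nu$ is Lipschitz. For $z\in\partial D$ we have $N(z)=[0,\infty)\,\nu(z)$ and $\langle\nu(z),z\rangle\ge1/\kappa$, and the characteristic line at $z$ is $\R J_0\nu(z)$. A $\tau_0$-BCC $x$ thus satisfies $-J_0\dot x=\mu\,\nu(x)$ for a continuous nowhere vanishing function $\mu$, whose sign is that of $A(x)$. So every $\tau_0$-BCC with positive action is a generalized one. To obtain (\ref{e:main2}) it remains to show that $x^\ast$ is a $\tau_0$-BCC.

By Lemma~\ref{lem:normalized}(i),
$$
\dot x^\ast=\frac{2c\,J_0\nu(x^\ast)}{\langle\nu(x^\ast),x^\ast\rangle}
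$$
almost everywhere, and hence everywhere, since the right side is continuous. Thus $x^\ast$ is a $C^1$ integral curve of a nowhere vanishing Lipschitz vector field on $\partial D$. Let $T\in(0,1]$ be its minimal period. By uniqueness of integral curves, $x^\ast$ induces an embedding of $\R/T\Z$. This embedding is a $\tau_0$-BCC with action $cT>0$, so (\ref{e:main1}) forces $T=1$. Hence $x^\ast$ is itself a $\tau_0$-BCC.
\qed

\end{document}
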